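\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nash}{Nash}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Grass}{Grass}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\length}{length}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}

\title[Higher Nash blowups of curves]{A short proof of Yasuda's theorem\\ on higher Nash blowups of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a curve branch in characteristic zero with value semigroup $\{0=a_0<a_1<\cdots\}$. Yasuda proved that the $n$-th Nash blowup of $X$ is regular if and only if $a_{n+1}=a_n+1$. He deduced that every curve is resolved by its $n$-th Nash blowup for large $n$. We give a one-page proof of the criterion: after the substitution $t\mapsto te^z$, the coordinate ring of the blowup is read off from Cramer's rule. The proof shows more precisely that the blowup has multiplicity $a_{n+1}-a_n$.
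\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic zero and $n\ge 0$ is an integer. Let $Y$ be an algebraic curve, that is, a variety of dimension one over $k$. Its \emph{$n$-th Nash blowup} $\Nash_n(Y)$ is the reduced closure of
\[
\{(y,[y^{(n)}]) : y \text{ a smooth point of } Y\}\subseteq Y\times\Hilb_{n+1}(Y),
\qquad y^{(n)}=\Spec\cO_{Y,y}/\fm_y^{n+1}.
\]
A closed point of $\Nash_n(Y)$ is written $[Z]$, where $Z\subseteq Y$ is the corresponding subscheme. It has length $n+1$ and is supported at one point.

A \emph{formal curve} is a scheme $X=\Spec R$, where $(R,\fm)$ is a reduced complete Noetherian local $k$-algebra of dimension one with residue field $k$. The definition of $\Nash_n(X)$ is recalled in Section~\ref{sec:def}. We call $X$ a \emph{branch} if $R$ is a domain. In that case the normalization of $R$ is $k[[t]]$, which is finite over $R$, and the \emph{value semigroup} of $X$ is
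\[
S=\{\ord f : 0\ne f\in R\}=\{0=a_0<a_1<a_2<\cdots\}.
\]

\begin{thm}\label{thm:branch}
Let $X=\Spec R$ be a branch. Then $\Nash_n(X)$ is a branch of multiplicity $a_{n+1}-a_n$. In particular,
\[
\Nash_n(X)\text{ is regular}\iff a_{n+1}-1\in S.
\]
Its closed point is $[Z]$, where $Z$ is defined by the ideal $\{f\in R:\ord f>a_n\}$.
\end{thm}

The \emph{conductor subscheme} $C$ of a curve $X$ is defined by the annihilator of $\widetilde{\cO}_X/\cO_X$, where $\widetilde{\cO}_X$ is the normalization.

\begin{thm}\label{thm:curve}
Let $X$ be an algebraic or formal curve. Then $\Nash_n(X)$ is regular at every closed point $[Z]$ with $Z\not\subseteq C$. In particular, $\Nash_n(X)$ is regular as soon as $n\ge\length\cO_{C,x}$ for each of the finitely many points $x\in C$.
\end{thm}

\subsection*{Previous work}
Apart from the multiplicity formula, these results are due to Yasuda \cite[Theorem 3.3, Corollary 3.7]{Y1}. He writes $s_n$ for our $a_{n+1}$, so his criterion reads $s_n-1\in S$. His proof has three parts:
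\begin{enumerate}
\item a criterion for regularity in terms of first-order embedded deformations;
\item the evaluation of a family of determinants of binomial coefficients, by reduction to Vandermonde's determinant;
\item a degree-by-degree construction of generators for the symbolic powers of the ideal of the graph of the normalization, with a proof that the construction terminates.
\end{enumerate}
The same proof is sketched in \cite{Y2}. It is the only earlier proof I know of that covers all branches.

Yasuda also conjectured that the value semigroup of $\Nash_n(X)$ is generated by the differences $a_m-a_l$ with $l\le n<m$ \cite[Conjecture 5.6]{Y2}. Ch\'avez-Mart\'inez, Duarte and Giles Flores \cite{CDG} proved this for monomial curves, using Pl\"ucker charts and an analysis of the minors of a higher-order Jacobian matrix. This gives a second proof of the criterion in the monomial case. They also showed that the conjecture is false in general. In dimension two, higher Nash blowups need not resolve singularities \cite{T}.

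\subsection*{What is new}
The main contribution is the proof. It replaces (1)--(3) by one substitution and one application of Cramer's rule, and it treats an arbitrary branch exactly as it treats a monomial one. It uses no result of \cite{Y1,Y2,CDG}. To my knowledge the multiplicity formula for arbitrary branches and all $n$ is also new. It says that Yasuda's conjecture, although false, always predicts the right multiplicity.

The ingredients are known. The description of Nash blowups by Grassmannians comes from \cite{OZ,Y1}, and its affine charts are used in \cite{CDG}. The leading-term computation is modelled on the classical Wronskian computation of the ramification of the associated curves of a projective curve; see \cite[Chapter 2, \S4]{GH} and \cite{P}. The point is that this computation, applied to the ring $R$ regarded as a linear system, already gives Yasuda's theorem.

\section{The definition for formal curves}\label{sec:def}

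Let $X=\Spec R$ be a formal curve, and let $I$ be the kernel of the multiplication map $R\hat\otimes_k R\to R$. The module of principal parts
\[
P=P_R=(R\hat\otimes_k R)/I^{n+1}
\]
is a finite $R$-module through the first factor. The second factor gives $P/\fm P=R/\fm^{n+1}$.

Let $G=\Grass_{n+1}(P)$ be the projective $X$-scheme of locally free quotients of $P$ of rank $n+1$. The module $P$ has rank $n+1$ at each generic point of $X$, so exactly one point of $G$ lies over each generic point. By definition \cite{Y1}, $\Nash_n(X)$ is the reduced closure of these points in $G$. A closed point of $G$ is an $(n+1)$-dimensional quotient of $R/\fm^{n+1}$. We write it as $[Z]$ when this quotient is $\cO_Z$.

For completeness, the appendix verifies the generic rank and checks that this definition agrees with the one for algebraic curves after completion.

\section{Proof of Theorem \ref{thm:branch}}

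Put $V=k[[t]]$ and $K=k((t))$. For each $i\ge0$ choose
\[
f_i=t^{a_i}+(\text{higher terms})\in R,\qquad\text{and put}\quad p_i=1\otimes f_i\in P.
\]
The ring $R$ contains all series of sufficiently large order, and hence so does its nonzero ideal $\fm^{n+1}$. Fix $N>n$ such that $\fm^{n+1}$ contains all series of order greater than $a_N$. Then $f_0,\dots,f_N$ span $R/\fm^{n+1}$, so $p_0,\dots,p_N$ generate $P$ by Nakayama's lemma.

\subsection*{Step 1: the substitution}
The ring homomorphism $g\otimes f\mapsto g(t)f(te^z)$ sends $I$ into the ideal $(z)$. It therefore defines an $R$-linear map
\[
\tau\colon P\longrightarrow V[z]/(z^{n+1}).
\]
By the choice of $f_i$,
\[
\tau(p_i)=t^{a_i}v_i,\qquad\text{where}\quad v_i\equiv e^{a_iz}\pmod t.
\]
In the basis $(z^j/j!)_{0\le j\le n}$, the element $e^{az}$ has coordinates $(1,a,\dots,a^n)$. The $a_i$ are distinct in $k$. So the determinant of any $n+1$ of the $v_i$ reduces modulo $t$ to a nonzero Vandermonde determinant, and is a unit of $V$. Thus $v_0,\dots,v_n$ is a $V$-basis, and Cramer's rule gives, for $m>n$,
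\[
v_m=\sum_{l=0}^n u_{ml}\,v_l\qquad\text{with every } u_{ml}\in V^\times.
\]
In particular $\tau\otimes_R K$ is surjective. It is then bijective, since $P$ has rank $n+1$. Hence $p_0,\dots,p_n$ is a basis of $P\otimes_RK$, and in this space
\begin{equation}\label{eq:key}
p_m=\sum_{l=0}^n c_{ml}\,p_l,\qquad c_{ml}=u_{ml}\,t^{a_m-a_l}\qquad(m>n).
\end{equation}

\subsection*{Step 2: the coordinate ring}
Let $U\subseteq G$ be the standard open chart on which $p_0,\dots,p_n$ form a basis of the universal quotient. It is a closed subscheme of an affine space over $R$, whose coordinates are the coefficients of $p_{n+1},\dots,p_N$ in this basis. By \eqref{eq:key}, the point of $G$ over the generic point of $X$ lies in $U$ and has coordinates $c_{ml}$. Its closure in $U$ is therefore $\Spec B$, where
\begin{equation}\label{eq:ring}
B=R[\,c_{ml} : 0\le l\le n<m\le N\,]\subseteq V.
\end{equation}
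Since $R\subseteq B\subseteq V$, the scheme $\Spec B$ is a branch with normalization $\Spec V$, and it is finite over $X$. Being proper over $X$, it is closed in $G$ as well. Hence $\Nash_n(X)=\Spec B$.

\subsection*{Step 3: conclusion}
Put $d=a_{n+1}-a_n$. Since $a_n+a_1\in S$, we have $d\le a_1$, so $R$ lies in the ring $k+t^dV$. By \eqref{eq:key}, every $c_{ml}$ has order at least $d$, and $c_{n+1,n}$ has order exactly $d$. So $d$ is the least positive order of an element of $B$, which is the multiplicity of $B$.

If $d>1$, then $B\ne V$, so $B$ is not regular. If $d=1$, then $V=B+\fm_BV$, so $B=V$ by Nakayama's lemma. This proves the criterion, because $d=1$ means that $a_{n+1}-1\in S$.

Finally, all the $c_{ml}$ vanish at the closed point of $\Spec B$. The corresponding quotient of $R/\fm^{n+1}$ thus kills $f_{n+1},\dots,f_N$. By the choice of $N$, it kills the ideal $\{f\in R:\ord f>a_n\}$. This ideal has codimension $n+1$ in $R$, so it is the whole kernel. \qed

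\section{Proof of Theorem \ref{thm:curve}}

By completing (see the appendix), we may assume that $X=\Spec R$ is a formal curve. Let $X_i=\Spec R_i$, $1\le i\le r$, be its irreducible components, and let $\widetilde R=\prod_i k[[t_i]]$ be the normalization of $R$. The surjections $P_R\to P_{R_i}$ induce closed embeddings of Grassmannians. By definition, $\Nash_n(X)$ is then the reduced union of the closed subschemes $\Nash_n(X_i)$.

Suppose that $Z\not\subseteq C$ and, say, $[Z]\in\Nash_n(X_1)$. Let $a_0<a_1<\cdots$ be the value semigroup of $X_1$. By Theorem~\ref{thm:branch}, the ideal of $Z$ in $R$ is $\{f:\ord_{t_1}f>a_n\}$. So some $f$ in the conductor ideal has $\ord_{t_1}f\le a_n$. Since $f\widetilde R\subseteq R$, the ring $R$ contains both
\[
g=(t_1^{a_n},0,\dots,0)\qquad\text{and}\qquad h=(t_1^{a_n+1},0,\dots,0).
\]
The element $h$ shows that $a_{n+1}=a_n+1$, so $\Nash_n(X_1)$ is regular. The element $g$ vanishes on $X_i$ for $i\neq1$, but not on $Z$. Hence $Z\not\subseteq X_i$, and so $[Z]\notin\Nash_n(X_i)$, for $i\ne1$. Thus $\Nash_n(X)$ coincides with $\Nash_n(X_1)$ near $[Z]$ and is regular there.

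The last assertion follows because $Z$ has length $n+1$ and is supported at one point. \qed

\section{Remarks}

\begin{rem}
The integer $N$ can be taken arbitrarily large. So \eqref{eq:key} and \eqref{eq:ring} show that the value semigroup of $\Nash_n(X)$ always contains the semigroup $\Gamma$ generated by the $a_m-a_l$ with $l\le n<m$. Note that $S\subseteq\Gamma$, since $a=(a_n+a)-a_n$.

For a monomial branch $R=k[[t^a:a\in S]]$, take $f_i=t^{a_i}$. Then $v_i=e^{a_iz}$, the $u_{ml}$ are nonzero constants, and $B=k[[t^a:a\in\Gamma]]$. This recovers the theorem of \cite{CDG} on monomial curves.
\end{rem}

\begin{rem}
The Jacobian ideal of a reduced curve is contained in its conductor ideal, a classical fact (see \cite{LS}). As Yasuda observed, Theorem~\ref{thm:curve} therefore implies the same statement with $C$ replaced by the Jacobian subscheme. This is the one-dimensional case of the conjecture in the introduction of \cite{Y1}.
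\end{rem}

\appendix
\section{Two routine checks on the definition}

\subsection*{The generic rank}
Let $K$ be the local ring of a formal curve $\Spec R$ at a generic point; it is a field. Choose a nonzerodivisor $x\in\fm$. Then $R$ is finite over $k[[x]]$, so $K$ is a finite separable extension of $k((x))$.

The finite $R$-module $I/I^2$ is generated by the image of the derivation $\delta f=1\otimes f-f\otimes1$. By continuity, $\delta(g(x))=g'(x)\,\delta x$ for $g\in k[[x]]$. By separability, $\delta x$ then spans $(I/I^2)\otimes_RK$. So the maximal ideal $\fn$ of $P\otimes_RK$, which is generated by $I$, is principal. Since $\fn^{n+1}=0$ and the residue field is $K$, we get $\dim_K P\otimes_RK\le n+1$.

For the reverse inequality, let $\Spec R_i$ be the component with function field $K$. Then $P_R$ surjects onto $P_{R_i}$. In Step~1 we showed, before using the rank, that $P_{R_i}\otimes K$ surjects onto $K[z]/(z^{n+1})$.

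\subsection*{Passing to the completion}
Let $Y$ be an algebraic curve. Let $\Delta^{(n)}\subseteq Y\times Y$ be the $n$-th infinitesimal neighbourhood of the diagonal, and let $\cP$ be its structure sheaf, viewed as a coherent $\cO_Y$-module through the first projection.

The relative Hilbert scheme $\Hilb_{n+1}(\Delta^{(n)}/Y)$ is a closed subscheme of $Y\times\Hilb_{n+1}(Y)$. It is also a closed subscheme of $\Grass_{n+1}(\cP)$, defined by the condition that the kernel be an ideal. It contains the section $y\mapsto[y^{(n)}]$ over the smooth locus $Y_{\mathrm{sm}}$. So $\Nash_n(Y)$ is also the closure of this section in $\Grass_{n+1}(\cP)$.

Fix a closed point $y\in Y$ and put $R=\hat\cO_{Y,y}$ and $X=\Spec R$. Since $Y$ is excellent, $R$ is reduced, and normalization commutes with completion; hence so does the conductor. The ideal of the diagonal is nilpotent in $\cP$, so the $\fm_y$-adic completion of $\cP$ is its completion at $(y,y)$. That is, $\cP\otimes R=P_R$.

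Grassmannians commute with base change, and scheme-theoretic closure commutes with the flat base change $X\to Y$. The preimage in $X$ of the dense open set $Y_{\mathrm{sm}}\setminus\{y\}$ consists of the generic points of $X$. Hence
\[
\Nash_n(Y)\times_YX=\Nash_n(X).
\]
This base change preserves the points $[Z]$ over $y$ and their completed local rings. It therefore preserves both regularity at $[Z]$ and the condition $Z\not\subseteq C$.

\end{document}
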